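\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{pretheorem}{Theorem}
\renewcommand{\thepretheorem}{\Alph{pretheorem}}
\newtheorem{lemma}{Lemma}

\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[On Grimm's function and smooth numbers in short intervals]
{On Grimm's function\\and smooth numbers in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g(n)$ be the largest $k$ such that the integers $n+1,\ldots,n+k$
can be assigned distinct prime divisors.
Laishram and Murty (2012) proved $g(n)\ll n^{\theta}$ with an exponent $0.45<\theta<0.46$.
We show unconditionally that $g(n)<n^{0.405}$ for all large $n$.
This follows from a result on smooth numbers:
the interval $(X,X+X^{0.405}]$ contains $\gg X^{0.405}(\log X)^{-6}$ integers
with no prime factor above $X^{0.4049}$.
Our exponent is also smaller than $\frac{7}{17}=0.4117\cdots$,
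which a direct use of the exponential sum estimate of Kowalski, Robert and Wu (2007) gives.
\end{abstract}
\maketitle

\section{Introduction}
\label{section:intro}
Let $g(n)$ be the largest integer $k$ for which there are distinct primes $p_1,\ldots,p_k$ with
\[
p_i\mid n+i\quad(1\le i\le k).
\]
Grimm~\cite{Grimm} conjectured that $g(n)\ge k$ whenever $n+1,\ldots,n+k$ are all composite.
In this direction, Ramachandra, Shorey and Tijdeman~\cite{RST}
obtained the lower bound $g(n)\gg(\log n/\log\log n)^3$.

Our subject is the upper bound.
Erd\H{o}s and Selfridge~\cite{ES} observed that $g(n)=o(n^{\frac12})$,
so that Grimm's conjecture implies that there is a prime between any two large consecutive squares.
The expected distribution of smooth numbers in short intervals would give
\begin{equation}
\label{conj}
g(n)\ll n^{\epsilon}
\end{equation}
for every $\epsilon>0$, see~\cite{LM}.
The best bound toward \eqref{conj} that we know of in the literature is the following.

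\begin{pretheorem}[Laishram and Murty~\cite{LM}]
\label{thm:LM}
We have $g(n)\ll n^{\theta}$ for a constant $\theta$ with $0.45<\theta<0.46$.
\end{pretheorem}

We do not reach \eqref{conj}, but we lower this exponent to $0.405$.

\begin{theorem}
\label{thm:Grimm}
For all sufficiently large integers $n$, we have
\[
g(n)<n^{0.405}.
\]
\end{theorem}

Hence Grimm's conjecture implies $p'-p<p^{0.405}+1$ for all large consecutive primes $p<p'$.

Call an integer $y$-smooth if it has no prime factor above $y$,
and let $\Psi(X,y)$ count the $y$-smooth positive integers up to $X$.
If $(n,n+H]$ contains more than $\pi(y)$ such integers, then $g(n)<H$.
We therefore need many $y$-smooth numbers in every interval of length slightly larger than $y$,
where $y$ is well below $X^{\frac12}$.
Methods based on Dirichlet polynomials, such as that of Matom\"aki and Radziwi\l\l~\cite{MR},
require $H\gg X^{\frac12}$.
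Friedlander and Lagarias~\cite{FL} constructed smooth numbers in much shorter intervals
from algebraic identities, but these constructions supply too few numbers for our purpose.
Weingartner~\cite{Weingartner} counted $y$-smooth numbers
in intervals shorter than $X^{\frac12}$ for $y>X^{\frac12}$.
Theorem~\ref{thm:Grimm} is a consequence of the next estimate.

\begin{theorem}
\label{thm:smooth}
For sufficiently large real numbers $X$, we have
\[
\Psi(X+H,y)-\Psi(X,y)\gg H(\log X)^{-6}
\]
with $H=X^{0.405}$ and $y=X^{0.4049}$, where the implicit constant is absolute.
\end{theorem}

The earlier work closest to ours in technique is that of Kowalski, Robert and Wu~\cite{KRW},
who found $\mathfrak{B}$-free numbers in intervals of length $X^{\frac{7}{17}+\epsilon}$.
Their bound for bilinear exponential sums,
which rests on a theorem of Robert and Sargos~\cite{RS},
applies directly to smooth numbers and gives the following.

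\begin{theorem}
\label{thm:general}
For real numbers $\alpha,\epsilon$ with $\frac13<\alpha\le\frac12$ and $\epsilon>0$,
and sufficiently large $X$, we have
\[
\Psi(X+H,X^{\alpha})-\Psi(X,X^{\alpha})\gg H(\log X)^{-8}
\]
provided
\[
X^{\Theta(\alpha)+\epsilon}\le H\le X,\quad
\Theta(\alpha)=\max\left(\frac{7-8\alpha}{9},\,1-\frac{3\alpha}{2}\right),
\]
where the implicit constant depends on $\alpha$ and $\epsilon$.
\end{theorem}

Since $\Theta(\frac{7}{17})=\frac{7}{17}$,
Theorem~\ref{thm:general} yields $g(n)\ll n^{\frac{7}{17}+\epsilon}$.
The point of Theorem~\ref{thm:smooth} is that it passes this exponent.
All three theorems are proved in Section~\ref{section:proof},
and the exponents are compared in Section~\ref{section:comparison}.

Our argument counts factorizations $n=qab$ of the integers in $(X,X+H]$,
where $q$ is a small prime.
Poisson summation in $a$ and $b$ gives an explicit expansion of the error term,
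in which we find cancellation on average over $q$.
For $H<X^{\frac{7}{17}}$, this works only if $a$ and $b$ may exceed $y$.
We must then subtract the factorizations in which $a$ or $b$ equals $dp$ with a prime $p>y$.
Such subtractions are familiar from the work of
Lenstra, Pila and Pomerance~\cite{LPP} and of Harman~\cite{Harman},
and the use of exponential sums to count multiples of large primes in short intervals
goes back to Ramachandra~\cite{Ramachandra}.
In our case, the modulus $dpq$ is much too large for its multiples to be counted.
We avoid it by a quadratic inequality in the number of primes $q$ dividing $n$.
This leaves only the moduli $dp$ and $dqq'$, for both of which we have asymptotic formulas.

\section{Notations and conventions}
The letters $p,q,q'$ stand for primes.
We write $\Lambda$ for the von Mangoldt function, $\mu$ for the M\"obius function,
and $\tau_3(n)$ for the number of ordered factorizations of $n$ into three factors.
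We put $e(x)=\exp(2\pi ix)$, and $m\sim M$ means $M<m\le2M$.
A dyadic number is an integral power of $2$.

Throughout, $X$ is sufficiently large, $1\le H\le X$ and $L=\log X$.
The symbol $o(1)$ refers to $X\to\infty$ and is uniform in all summation variables.
In the proofs of the lemmas, $\epsilon$ is an arbitrarily small positive number
which may change from one estimate to the next.

We fix a smooth function $w\ge0$ supported in $[0,1]$ with $\int w=1$,
and a smooth function $V\ge0$ supported in $[\frac12,2]$ with
$\sum_{j\in\mathbb{Z}}V(t/2^j)=1$ for $t>0$.
Then $\int V(t)\,dt/t=\log2$.
Constants depending only on $w$ and $V$ are regarded as absolute.
Let
\[
w_n=w\left(\frac{n-X}{H}\right),\quad
W(d)=\sum_{n\equiv0\,(\mathrm{mod}\,d)}w_n,\quad
\widehat{w}(\xi)=\int_0^1 w(u)e(-u\xi)\,du.
\]
Thus $w_n$ vanishes unless $X<n<X+H$. Comparison with an integral gives
\begin{equation}
\label{W_trivial}
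W(d)=\frac{H}{d}+O(1),
\end{equation}
and the Poisson summation formula gives
\begin{equation}
\label{W_Poisson}
W(d)=\frac{H}{d}\sum_{k\in\mathbb{Z}}\widehat{w}\left(\frac{kH}{d}\right)e\left(-\frac{kX}{d}\right).
\end{equation}

If $G$ is smooth and supported in $[\frac12,2]$, with $G,G',G''\ll1$, then
\begin{equation}
\label{Mellin}
G(t)=\int_{-\infty}^{\infty}\widetilde{G}(\tau)t^{i\tau}d\tau\quad(t>0),\qquad
\widetilde{G}(\tau)\ll(1+|\tau|)^{-2}
\end{equation}
by Mellin inversion. We use this to separate variables.

\section{Preliminary lemmas}
We begin by quoting two estimates for exponential sums and one for divisor sums.

\begin{lemma}[Kowalski, Robert and Wu]
\label{lem:KRW}
For real numbers $\rho,\sigma\notin\{0,1\}$, $F>0$, $M,N\ge\frac12$ and $\epsilon>0$,
and complex numbers $\varphi_m,\psi_n$ of modulus at most $1$, we have
\begin{align*}
&\sum_{m\sim M}\sum_{n\sim N}\varphi_m\psi_n\,
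e\left(F\frac{m^{\rho}n^{\sigma}}{M^{\rho}N^{\sigma}}\right)\\
&\ll(MN)^{1+\epsilon}
\left(F^{\frac18}(MN)^{-\frac14}+M^{-\frac12}+N^{-\frac14}+F^{-\frac12}\right),
\end{align*}
where the implicit constant depends on $\rho,\sigma$ and $\epsilon$.
\end{lemma}
\begin{proof}
For $M,N\ge1$, this is \cite[Proposition~5]{KRW}. Otherwise the bound is trivial.
\end{proof}

\begin{lemma}
\label{lem:vdC}
For real numbers $F>0$ and $N\ge1$, and an interval $I\subset[N/2,2N]$,
\[
\sum_{n\in I}e\left(\frac{FN}{n}\right)\ll F^{\frac12}+NF^{-\frac12},
\]
where the implicit constant is absolute.
\end{lemma}
\begin{proof}
The second derivative of the phase is $\asymp FN^{-2}$, so \cite[Theorem~2.2]{GK} applies.
\end{proof}

\begin{lemma}
\label{lem:Shiu}
For $X^{\frac14}\le H\le X$, we have
\[
\sum_{X<n\le X+H}\tau_3(n)^2\ll HL^8,
\]
where the implicit constant is absolute.
\end{lemma}
\begin{proof}
This is a special case of Shiu's theorem~\cite{Shiu}.
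\end{proof}

The second application of Poisson summation will lead to the integrals
\[
I(s,t)=\int_0^{\infty}V(u)\,e\left(su+\frac{t}{u}\right)\frac{du}{u}.
\]

\begin{lemma}
\label{lem:integral}
Let $s,t$ be real numbers with $t\ge1$.
If $s\notin[t/8,8t]$, then $I(s,t)\ll(|s|+t)^{-3}$.
If $s\in[t/8,8t]$, then
\[
I(s,t)=\frac{e(2\sqrt{st}+\frac18)}{\sqrt2\,(st)^{\frac14}}\,V\bigl(\sqrt{t/s}\,\bigr)+O(t^{-\frac32}).
\]
The implicit constants are absolute.
\end{lemma}
\begin{proof}
On the support of $V$, we have $t/u^2\in[t/4,4t]$.
In the first case, the derivative $s-t/u^2$ of the phase therefore has modulus $\gg|s|+t$,
while the higher derivatives are $\ll t$.
Three integrations by parts give the bound.

In the second case, substitute $u=\sqrt{t/s}\exp(v)$ and $z=2\sinh(v/2)$.
The phase becomes $2\sqrt{st}+\sqrt{st}\,z^2$, so that
\[
I(s,t)=e(2\sqrt{st})\int_{-\infty}^{\infty}\phi(z)e(\sqrt{st}\,z^2)\,dz,\quad
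\phi(z)=\frac{V(\sqrt{t/s}\exp(v))}{\cosh(v/2)}.
\]
The function $\phi$ has uniformly bounded support and derivatives.
It remains to apply the Fresnel formula
\[
\int_{-\infty}^{\infty}\phi(z)e(Tz^2)\,dz
=\frac{e(\frac18)\phi(0)}{\sqrt{2T}}+O(T^{-\frac32})
\]
with $T=\sqrt{st}\asymp t$.
\end{proof}

\section{Preliminary calculations}
\label{section:weights}
This section sets up the weighted count used for Theorem~\ref{thm:smooth}. Let
\begin{equation}
\label{parameters}
\begin{gathered}
H=X^{0.405},\quad y=X^{\eta},\quad\eta=0.4049,\quad\beta=0.4408,\\
\kappa_1=1-2\beta=0.1184,\quad\kappa_2=0.1612,\quad
\lambda=\log(\kappa_2/\kappa_1)<0.3086.
\end{gathered}
\end{equation}
Let $\mathcal{Q}$ be the set of primes in $(X^{\kappa_1},X^{\kappa_2}]$.
Mertens' estimates give
\begin{equation}
\label{Mertens}
\sum_{q\in\mathcal{Q}}\frac1q=\lambda+o(1),\quad
\sum_{q\in\mathcal{Q}}\frac{\log q}{q}=(\kappa_2-\kappa_1)L+O(1).
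\end{equation}
For $q\in\mathcal{Q}$, let $\mathcal{A}(q)$ be the set of dyadic numbers
in $[X^{1-\beta}/q,X^{\beta}]$, and define
\[
r(n)=\sum_{\substack{qab=n\\q\in\mathcal{Q}}}\ \sum_{A\in\mathcal{A}(q)}V\left(\frac aA\right),\quad
\Sigma=\sum_{n}w_nr(n),\quad
\Sigma^{*}=\sum_{n\text{ not $y$-smooth}}w_nr(n).
\]
Our aim is to show that $\Sigma-\Sigma^{*}\gg HL$.

Let $\nu(n)$ be the number of primes in $\mathcal{Q}$ dividing $n$. We put
\[
D_1=X^{0.0158},\quad D_2=4X^{\beta-\eta}=4X^{0.0359},
\]
and for positive integers $d\le D_2$, we let
\[
S_1(d)=\sum_{y<p\le4X^{\beta}/d}W(dp),\quad
S_2(d)=\sum_{n\equiv0\,(\mathrm{mod}\,d)}w_n\nu(n)(\nu(n)-1).
\]
The next lemma separates the large prime $p$ from the small prime $q$.

\begin{lemma}
\label{lem:separation}
With the parameters \eqref{parameters}, we have
\[
\Sigma^{*}\le\sum_{d\le D_1}\bigl(2S_1(d)+S_2(d)\bigr)
+\sum_{D_1<d\le D_2}\left(3S_1(d)+\frac12S_2(d)\right).
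\]
\end{lemma}
\begin{proof}
Let $X<n\le X+H$. Each triple $(q,a,b)$ has weight at most $1$ in $r(n)$.
If the weight is non-zero, then $A/2\le a\le2A$ for some $A\in\mathcal{A}(q)$, whence
\[
a\le2X^{\beta},\quad b\le\frac{4X}{qA}\le4X^{\beta}.
\]
Suppose that $n$ is not $y$-smooth.
Since $q<y$, one of $a$ and $b$ equals $dp$ with $y<p\le4X^{\beta}/d$, and then $d\le D_2$.
The triple is determined by $q,d,p$ and the choice between $a$ and $b$.
Therefore,
\begin{equation}
\label{separation:r}
r(n)\le2\sum_{\substack{d\mid n\\d\le D_2}}f_d(n)\nu(n),
\end{equation}
where $f_d(n)$ is the number of primes $p\mid n$ with $y<p\le4X^{\beta}/d$.

We claim that $f=f_d(n)$ and $\nu=\nu(n)$ satisfy both
\begin{equation}
\label{separation:quadratic}
2f\nu\le2f+\nu(\nu-1)\quad\text{and}\quad
2f\nu\le3f+\frac12\nu(\nu-1).
\end{equation}
This is clear if $f=0$ or $\nu\le1$.
If $f=1$, the two inequalities read $(\nu-1)(\nu-2)\ge0$ and $(\nu-2)(\nu-3)\ge0$,
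which hold for every integer $\nu$.
The remaining case $f,\nu\ge2$ cannot occur, because it would force
\[
n>X^{2\eta+2\kappa_1}=X^{1.0466}>2X.
\]

In \eqref{separation:r}, we use the first inequality of \eqref{separation:quadratic} for $d\le D_1$
and the second for $d>D_1$.
We then multiply by $w_n$ and extend the sum to all $n$.
As $d<y$, the sum of $w_nf_d(n)$ over the multiples $n$ of $d$ is $S_1(d)$, and the lemma follows.
\end{proof}

\begin{lemma}
\label{lem:S2}
With the parameters \eqref{parameters}, we have
\[
S_2(d)\le(\lambda^2+o(1))\frac Hd
\]
uniformly for $d\le D_2$.
\end{lemma}
\begin{proof}
No prime of $\mathcal{Q}$ divides $d$, since $D_2<X^{\kappa_1}$.
By \eqref{W_trivial} and \eqref{Mertens},
\[
S_2(d)=\sum_{\substack{q,q'\in\mathcal{Q}\\q\ne q'}}W(dqq')
\le(\lambda^2+o(1))\frac Hd+O(X^{0.3224}).
\]
The last term is $o(H/d)$ because $H/D_2\gg X^{0.3691}$.
\end{proof}

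\section{Cancellation over the small factor}
Here $H$ is again arbitrary. We study
\[
R_A(m)=\sum_{a\ge1}V\left(\frac aA\right)W(ma)
=\sum_{a,b\ge1}V\left(\frac aA\right)w_{mab}
\]
for $m\sim M$, under the assumptions
\begin{equation}
\label{MAB}
1\le M\le H\le X,\quad A\ge X^{\frac14},\quad B:=\frac{X}{MA}\ge X^{\frac14}.
\end{equation}
We first derive an expansion of Vorono\"i type.

\begin{lemma}
\label{lem:expansion}
Assume \eqref{MAB}, let $0<\epsilon<1$, and put $K=X^{\epsilon}MA/H$.
For $m\sim M$, we have
\[
R_A(m)=\frac Hm\left(\log2+\sqrt2\,\operatorname{Re}\int_0^1w(u)\,E\left(\frac{X+Hu}{m}\right)du
+O(X^{\epsilon-\frac14})\right),
\]
where
\[
E(\xi)=\sum_{1\le k\le K}\sum_{h\ge1}
V\left(\frac1A\sqrt{\frac{k\xi}{h}}\right)\frac{e(2\sqrt{hk\xi}+\frac18)}{(hk\xi)^{\frac14}}
\]
and the implicit constant depends on $\epsilon$.
\end{lemma}
\begin{proof}
Insert \eqref{W_Poisson} into $R_A(m)$.
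The term $k=0$ contributes
\[
\frac Hm\sum_{a}\frac{V(a/A)}{a}=\frac Hm\left(\log2+O(A^{-1})\right).
\]
By the rapid decay of $\widehat{w}$, the terms $|k|>K$ contribute $O(HX^{-1}/m)$.
The terms $k$ and $-k$ are complex conjugates.
After opening the integral in $\widehat{w}$, the remaining terms therefore give
\[
\frac{2H}{m}\operatorname{Re}\int_0^1w(u)\sum_{1\le k\le K}
\sum_a\frac{V(a/A)}{a}e\left(\frac{k\xi}{a}\right)du,\quad
\xi=\frac{X+Hu}{m}\in\left[\frac{AB}{2},2AB\right].
\]
By Poisson summation, the sum over $a$ equals
\[
\sum_{h\in\mathbb{Z}}I(hA,t),\quad t=\frac{k\xi}{A}\asymp kB.
\]

We apply Lemma~\ref{lem:integral}.
The terms with $hA\notin[t/8,8t]$ add up to $O(t^{-2})$.
There are at most $8t/A$ other terms,
and their errors add up to $O(A^{-1}t^{-\frac12})$.
Since $K\le X^{\epsilon}A$, the sum of all these errors over $k$ is
\[
\ll B^{-2}+K^{\frac12}A^{-1}B^{-\frac12}
\ll B^{-2}+X^{\epsilon}(AB)^{-\frac12}\ll X^{\epsilon-\frac14}.
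\]
The main terms can be summed over all $h\ge1$,
because $V(\sqrt{t/(hA)})=0$ for the added values of $h$.
Their total is $E(\xi)/\sqrt2$.
\end{proof}

We now average over $m$.
This is the type of estimate which underlies the exponent $\frac{7}{17}$ in \cite{KRW}.

\begin{lemma}
\label{lem:mean}
Assume \eqref{MAB}. For $\epsilon>0$, we have
\begin{align*}
&\sum_{m\sim M}\left|R_A(m)-\frac{H\log2}{m}\right|\\
&\ll HX^{\epsilon}\left(\left(\frac{M^4X^3}{H^9}\right)^{\frac18}
+\left(\frac{MX}{H^3}\right)^{\frac12}
+\left(\frac{M^3X}{H^4}\right)^{\frac14}+X^{-\frac14}\right),
\end{align*}
where the implicit constant depends on $\epsilon$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:expansion}, the left-hand side is
\begin{equation}
\label{mean:first}
\ll HX^{\epsilon-\frac14}+\frac HM\sup_{X\le x\le2X}\sum_{m\sim M}|E(x/m)|.
\end{equation}
A non-zero term of $E(x/m)$ has $h\le8kB/A$, and hence
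\[
hk\le N_0:=\frac{8K^2B}{A}\ll\frac{X^{1+2\epsilon}M}{H^2}.
\]
We impose the condition $hk\le N_0$, which does not involve $m$,
and then separate the variables in $V$ by \eqref{Mellin}.
For each $\tau$, we collect the terms with $hk=\ell$.
There are $O(X^{\epsilon})$ of them.
We also replace the absolute values by coefficients of modulus one depending on $m$.

Put $Y=X/M$. Up to a factor $O(X^{\epsilon}(NY)^{-\frac14})$,
a dyadic range $\ell\sim N$ with $\frac12\le N\le N_0$ now gives a sum
\[
\sum_{m\sim M}\sum_{\ell\sim N}\varphi_m\psi_{\ell}\,e\left(2\sqrt{\frac{\ell x}{m}}\right),\quad
|\varphi_m|,|\psi_{\ell}|\le1.
\]
Lemma~\ref{lem:KRW} applies with $\rho=-\frac12$, $\sigma=\frac12$ and $F\asymp(NY)^{\frac12}$.
Note that $F^{-\frac12}\ll N^{-\frac14}$.
The contribution of this range to \eqref{mean:first} is thus
\[
\ll HX^{\epsilon}\left(N^{\frac{9}{16}}Y^{-\frac{3}{16}}M^{-\frac14}
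+N^{\frac34}Y^{-\frac14}M^{-\frac12}+N^{\frac12}Y^{-\frac14}\right).
\]
Each term increases with $N$, and $N=N_0$ gives the first three terms of the assertion.
\end{proof}

\section{Cancellation over the large primes}
The moduli $dp$ in $S_1(d)$ can exceed $H$,
so \eqref{W_trivial} is of no use and we return to \eqref{W_Poisson}.

\begin{lemma}
\label{lem:primes}
With the parameters \eqref{parameters}, we have
\[
\sum_{d\sim D}\left|\sum_{n}\Lambda(n)V\left(\frac nP\right)\left(W(dn)-\frac{H}{dn}\right)\right|
\ll HX^{-\delta},\quad\delta=10^{-5},
\]
provided $D\ge\frac12$, $P\ge X^{\frac25}$ and $DP\le8X^{\beta}$,
where the implicit constant is absolute.
\end{lemma}
\begin{proof}
Put $Q=DP$. In \eqref{W_Poisson}, the terms with $|k|>X^{\epsilon}Q/H$ contribute $O(1)$ in total.
The left-hand side is therefore $\ll1+X^{\epsilon}\max_kT_k$,
where $0<|k|\le X^{\epsilon}Q/H$ and
\begin{gather*}
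T_k=\sum_{d\sim D}\left|\sum_n\Lambda(n)G_{d,k}\left(\frac nP\right)e\left(-\frac{kX}{dn}\right)\right|,\\
G_{d,k}(t)=V(t)\,\frac{D}{dt}\,\widehat{w}\left(\frac{kH}{dPt}\right).
\end{gather*}
Since $\xi^j\widehat{w}^{(j)}(\xi)$ is bounded for each $j$,
the functions $G_{d,k}$ and their first two derivatives are bounded uniformly in $d$ and $k$.
The phase is of size $F=|k|X/Q$, and
\[
P\le X^{\frac12}\le F\le X^{0.595+\epsilon}.
\]

Let $Z=X^{\frac1{10}}$. On the integers $n>Z$, Vaughan's identity \cite[Section~13.4]{IK} reads
\[
\Lambda=\mu_{\le Z}*\log-(\mu_{\le Z}*\Lambda_{\le Z})*1+\Lambda_{>Z}*(\mu_{>Z}*1),
\]
where the subscripts restrict the support.
We write $n=uv$ according to the two factors of each convolution.
All coefficients are $O(X^{\epsilon})$.
In the first two convolutions, we have $u\le Z^2$ and so $v\ge P/(2Z^2)>Z$.
In the third, we have $u,v>Z$.

The terms with $du\le Z$ come only from the first two convolutions,
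where the coefficient of $v$ is $\log v$ or $1$.
By partial summation and Lemma~\ref{lem:vdC},
each sum over $v$ is $\ll L(F^{\frac12}+PF^{-\frac12})\ll LF^{\frac12}$.
These terms contribute $O(X^{\epsilon}ZF^{\frac12})$ to $T_k$.

In the other terms, $du$ and $v$ both exceed $Z$.
We replace the absolute values by coefficients depending on $d$,
and split $du$ and $v$ into dyadic ranges, whose sizes have product $\asymp Q$.
We then apply \eqref{Mellin} to $G_{d,k}$.
For each $\tau$, we regard $du$ as one variable, with a coefficient $O(X^{\epsilon}(1+|\tau|)^{-2})$.
Now we use Lemma~\ref{lem:KRW} with $\rho=\sigma=-1$, taking $M$ to be the smaller of the two ranges.
As $M\gg Z$, $N\gg Q^{\frac12}$ and $F\ge Z$, we obtain altogether
\[
T_k\ll X^{\epsilon}\left(F^{\frac18}Q^{\frac34}+QZ^{-\frac12}+Q^{\frac78}+ZF^{\frac12}\right).
\]
Apart from $\epsilon$, the exponents of $X$ in the four terms are at most
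\[
0.404975,\quad0.3908,\quad0.3857,\quad0.3975,
\]
each of which is less than $0.405-\delta$.
\end{proof}

\begin{lemma}
\label{lem:S1}
With the parameters \eqref{parameters}, there are numbers $\mathcal{E}(d)\ge0$
with $\sum_{d\le D_2}\mathcal{E}(d)=o(H)$ such that
\[
S_1(d)\le\frac Hd\left(\frac{\beta-\eta-s}{\eta}+o(1)\right)+\mathcal{E}(d),\quad
s=\frac{\log d}{L},
\]
uniformly for $d\le D_2$.
\end{lemma}
\begin{proof}
If $V(p/P)\ne0$, then $P/2<p<2P$. Since $W\ge0$, it follows that
\[
S_1(d)\le\sum_{P}\frac{1}{\log(P/2)}\sum_n\Lambda(n)V\left(\frac nP\right)W(dn),
\]
where $P$ runs over the dyadic numbers in $(y/2,8X^{\beta}/d)$.
Let $\mathcal{E}(d)$ be the absolute value of the error made in replacing $W(dn)$ by $H/(dn)$ here.
Lemma~\ref{lem:primes}, applied to $O(L^2)$ pairs $(D,P)$, gives
$\sum_d\mathcal{E}(d)\ll HL^2X^{-\delta}$.

By the prime number theorem, $\sum_n\Lambda(n)V(n/P)/n=\log2+o(1)$.
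The main term is therefore
\[
\frac Hd\sum_P\frac{\log2+o(1)}{\log(P/2)}
=\frac Hd\left(\log\frac{\beta-s}{\eta}+o(1)\right),
\]
and we conclude with the inequality $\log t\le t-1$.
\end{proof}

\section{Completion of the proof}
\label{section:proof}
We first evaluate the two sums introduced in Section~\ref{section:weights}.

\begin{lemma}
\label{lem:Sigma}
With the parameters \eqref{parameters}, we have
\[
\Sigma\ge0.00626\,HL\quad\text{and}\quad\Sigma^{*}\le0.00615\,HL
\]
for sufficiently large $X$.
\end{lemma}
\begin{proof}
By definition,
\[
\Sigma=\sum_{q\in\mathcal{Q}}\sum_{A\in\mathcal{A}(q)}R_A(q).
\]
We split the primes into dyadic ranges $q\sim M$, so that $M\le X^{\kappa_2}$.
There are $O(L^2)$ pairs $(M,A)$.
Each satisfies \eqref{MAB}, since $A,B\ge X^{1-\beta-\kappa_2}=X^{0.398}$.
Moreover,
\[
\frac{M^4X^3}{H^9}\le X^{-0.0002},\quad
\frac{MX}{H^3}\le X^{-0.0538},\quad
\frac{M^3X}{H^4}\le X^{-0.1364}.
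\]
By Lemma~\ref{lem:mean}, we may replace every $R_A(q)$ by $(H\log2)/q$ with a total error $o(H)$.
The set $\mathcal{A}(q)$ has $(\log q-\kappa_1L)/\log2+O(1)$ elements.
Hence \eqref{Mertens} gives
\[
\Sigma=H\sum_{q\in\mathcal{Q}}\frac{\log q-\kappa_1L}{q}+O(H)
=(\kappa_2-\kappa_1-\kappa_1\lambda+o(1))HL.
\]
The first assertion follows from
\[
\kappa_2-\kappa_1-\kappa_1\lambda>0.0428-0.1184\cdot0.3086>0.006261.
\]

For the second, we insert Lemmas~\ref{lem:S2} and~\ref{lem:S1} into Lemma~\ref{lem:separation}
and sum over $d$ by partial summation.
This gives $\Sigma^{*}\le(C+o(1))HL$, where
\begin{align*}
C&=\int_0^{0.0158}\left(\frac{2(0.0359-s)}{\eta}+\lambda^2\right)ds
+\int_{0.0158}^{0.0359}\left(\frac{3(0.0359-s)}{\eta}+\frac{\lambda^2}{2}\right)ds\\
&=\frac{0.0359^2}{\eta}+\frac{0.0201^2}{2\eta}+0.02585\,\lambda^2\\
&<0.003184+0.000499+0.002462=0.006145.\qedhere
\end{align*}
\end{proof}

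\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $\mathcal{N}$ be the set of $y$-smooth integers in $(X,X+H]$.
We have $w_nr(n)\ll\tau_3(n)$.
By Lemma~\ref{lem:Sigma}, the Cauchy--Schwarz inequality and Lemma~\ref{lem:Shiu},
\[
HL\ll\Sigma-\Sigma^{*}\ll\sum_{n\in\mathcal{N}}\tau_3(n)
\ll|\mathcal{N}|^{\frac12}(HL^8)^{\frac12}.
\]
Thus $|\mathcal{N}|\gg HL^{-6}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Grimm}]
Suppose that $g(n)\ge n^{0.405}$.
Then the integers in $(n,n+n^{0.405}]$ can be assigned distinct prime divisors.
Those which are $n^{0.4049}$-smooth receive distinct primes not exceeding $n^{0.4049}$,
so there are at most $n^{0.4049}$ of them.
For large $n$, this contradicts Theorem~\ref{thm:smooth} with $X=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $A=X^{\alpha}/2$ and $M=8X^{1-2\alpha}$, so that \eqref{MAB} holds.
If $m\sim M$ and $V(a/A)w_{mab}\ne0$, then $m$, $a$ and $b$ are all at most $X^{\alpha}$.
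For $\alpha\le\frac12$, we have $\frac{2-2\alpha}{3}\le\frac{7-8\alpha}{9}$.
The hypothesis $H\ge X^{\Theta(\alpha)+\epsilon}$ therefore
makes each of $M^4X^3/H^9$, $MX/H^3$ and $M^3X/H^4$ smaller than a fixed negative power of $X$.
By Lemma~\ref{lem:mean},
\[
H\ll\sum_{m\sim M}R_A(m)
\ll\sum_{\substack{X<n\le X+H\\n\text{ is $X^{\alpha}$-smooth}}}\tau_3(n).
\]
The Cauchy--Schwarz inequality and Lemma~\ref{lem:Shiu} now give the theorem.
\end{proof}

\section{Comparison of the exponents}
\label{section:comparison}
The Dirichlet divisor problem offers a scale on which to measure these results.
This comparison is not used in the proofs.

Suppose that the error in $R_A(m)$ were $O((X/m)^{\vartheta+\epsilon})$ for each single $m$.
To keep $a$ and $b$ below $H$, one needs $M$ to be about $X/H^2$.
The main term $H/m$ then dominates once $H^3/X$ exceeds $H^{2\vartheta}$ by a small power of $X$.
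Counting the products $mab$ without any subtraction would thus give
\[
g(n)\ll n^{\theta+\epsilon},\quad\theta=\frac{1}{3-2\vartheta}.
\]
Table~\ref{table} lists corresponding values of $\vartheta$ and $\theta$.
For Theorems~\ref{thm:general} and~\ref{thm:Grimm},
the entry $\vartheta$ is the value which this argument would need in order to match the theorem.

\begin{table}[htb]
\centering
\caption{Exponents for $g(n)$ on the scale of the divisor problem}
\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
&$\vartheta$&$\theta$\\
\hline
Vorono\"i's exponent&$1/3$&$3/7=0.4285\cdots$\\
Huxley's exponent~\cite{Huxley}&$131/416$&$208/493=0.4219\cdots$\\
Theorem~\ref{thm:general}&$2/7=0.2857\cdots$&$7/17=0.4117\cdots$\\
Theorem~\ref{thm:Grimm}&$43/162=0.2654\cdots$&$0.405$\\
Conjectured divisor exponent&$1/4$&$2/5$
\end{tabular}
\end{table}

For $H=X^{\theta}$ with $\theta$ near $0.405$,
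Lemma~\ref{lem:mean} requires $\kappa_2<(9\theta-3)/4$,
and the proof of Lemma~\ref{lem:primes} requires $\beta<(9\theta-1)/6$.
At $\theta=0.405$, these limits are $0.16125$ and $0.44083\cdots$,
which explains the choice \eqref{parameters}.
Both restrictions come from the first term in Lemma~\ref{lem:KRW}.

\end{document}
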